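\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\s}[1]{\mathit{#1}}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Spin$^h$ and spin$^r$ structures on Hantzsche-Wendt manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By mapping products of surfaces into Hantzsche-Wendt manifolds, we show that for every $r$ only finitely many of these manifolds admit a spin$^r$ structure, and we bound their dimension explicitly. This was known for spin and spin$^c$ structures, that is, for $r\le 2$. We also show that a cyclic Hantzsche-Wendt manifold is spin$^h$ exactly when its dimension is at most seven.
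\end{abstract}

\section{Introduction}

A closed flat manifold of dimension $n$ is a quotient $X=\R^n/\Gamma$ by a discrete, cocompact and torsion-free group of isometries. It is called a \emph{Hantzsche-Wendt manifold}, or \emph{HW-manifold}, if it is orientable and its holonomy group is $\Z_2^{n-1}$. Such manifolds have odd dimension \cite{MR99}, have the rational homology of a sphere \cite{Sz83}, and their integral holonomy representation is diagonal \cite{RS05}.

An oriented $n$-manifold $X$ has a \emph{spin$^r$ structure} if its structure group lifts to
\[
\bigl(\operatorname{Spin}(n)\times\operatorname{Spin}(r)\bigr)/\langle(-1,-1)\rangle .
\]
For $r=1,2,3$ these are the spin, spin$^c$ and spin$^h$ structures, and the condition weakens as $r$ grows. By \cite[Proposition 3.2]{AM21}, it holds if and only if some oriented vector bundle $\xi$ of rank $r$ over $X$ satisfies $w_2(\xi)=w_2(X)$. This is in turn equivalent to the existence of an immersion of $X$ in a spin manifold with codimension $r$. Let $W_{2j+1}$ denote the integral Bockstein of $w_{2j}$. A manifold is spin$^c$ exactly when $W_3=0$. Albanese and Milivojevi\'c proved that spin$^h$ manifolds have $W_5=0$, and that closed orientable manifolds of dimension at most $7$ are spin$^h$ \cite[Corollary 2.4, Theorem 1.4]{AM21}.

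Miatello and Podest\'a showed that HW-manifolds of dimension at least $5$ are not spin \cite[Example 4.6]{MP06}. G\k{a}sior and Szczepa\'nski showed that the cyclic ones among them are not spin$^c$ \cite{GS13}. Lutowski, Popko and Szczepa\'nski then proved that none of them is spin$^c$ \cite{LPS22}, and Reid and Sell applied this to hyperbolic manifolds \cite{RS23}. We know of no earlier non-existence result for HW-manifolds with $r\ge3$.

In this paper we treat all values of $r$. The main result, Theorem \ref{thm:main}, reads as follows.

\begin{quote}\em
Let $k\ge1$ and let $X$ be a HW-manifold of dimension $n\ge 2^{2^{2000k}}$. Then $X$ has no spin$^r$ structure with $r\le2k$, the classes $W_3,W_5,\ldots,W_{2k+1}$ of $X$ are all non-zero, and every map from a closed spin$^c$ manifold of dimension $n$ to $X$ has degree divisible by $2^k$.
\end{quote}

In particular, only finitely many HW-manifolds are spin$^h$. The bound on $n$ is not sharp: for $k=1$ the correct range is $n\ge5$, by \cite{LPS22}. We expect that a HW-manifold is spin$^h$ only if $n\le7$, and that the least admissible $r$ grows linearly with $n$. We prove both statements for cyclic HW-manifolds (Theorem \ref{thm:cyclic}), but we have not been able to prove them in general.

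We describe HW-manifolds by the matrices of \cite{PS16}, as is done in \cite{LPS22}. Our obstructions come from the integrality of the index, a method which goes back to Atiyah, Hirzebruch and Mayer (see \cite{Ma65}). Most of the work lies in finding, for an arbitrary HW-matrix, cycles on which these obstructions can be evaluated.

Section 2 fixes the notation. In Section 3 we show that a certain configuration in a HW-matrix, called a $k$-system, gives all three conclusions. In Section 4 we show that a matrix with no $k$-system splits into a bounded number of linearly ordered pieces. Sections 5 and 6 bound the size of a HW-matrix with such a splitting. Section 7 deals with the cyclic manifolds, and the main theorem is deduced in Section 8.

\section{HW-matrices}

Throughout, $X=\R^n/\Gamma$ is a HW-manifold of dimension $n\ge5$ and $V=\{1,\ldots,n\}$. A set is called even or odd according to its cardinality.

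Let $\widetilde\D$ be the group of maps $t\mapsto\pm t+c$ of $\R$ with $c\in\frac12\Z$, and let $\D=\widetilde\D/\Z\cong\Z_2^2$. We write $\D$ additively and denote the classes of $t$, $t+\frac12$, $-t$, $-t+\frac12$ by $\s0,\s1,\s2,\s3$. A \emph{HW-matrix} is a matrix $A\in\D^{n\times n}$ with $\s1$ on the diagonal and $\s2$ or $\s3$ elsewhere, in which the sum of all rows is zero and the sum of every non-empty proper set of rows has an entry $\s1$. By \cite{PS16} (see also \cite[Section 5]{LPS22}) we may assume that $\Gamma$ is the preimage in $\widetilde\D^n$ of the group $G\subset\D^n$ generated by the rows of a HW-matrix $A$.

Define $a_j(i)\in\Z_2$ to be $1$ if $A_{ij}=\s3$ and $0$ otherwise. In particular $a_j(j)=0$. For $U\subset V$ put $a_j(U)=\sum_{i\in U}a_j(i)$.

\begin{lm}\label{lm:H}
The following hold.
\begin{enumerate}
\item[(H1)] For every non-empty even $E\subset V$ there is $j\notin E$ with $a_j(E)=1$.
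\item[(H2)] For every odd $U\subsetneq V$ there is $j\in U$ with $a_j(U)=0$.
\end{enumerate}
\end{lm}

\begin{proof}
The $j$-th entry of the sum of the rows indexed by a set $U$ equals
\begin{equation}\label{eq:entry}
\begin{cases}
|U|\cdot\s2+a_j(U)\cdot\s1&\text{if }j\notin U,\\
(|U|-1)\cdot\s2+(1+a_j(U))\cdot\s1&\text{if }j\in U.
\end{cases}
\end{equation}
Both assertions say that one of these entries is $\s1$.
\end{proof}

For $T\subset V$ let $G_T$ be the $\Z_2$-vector space of even subsets of $T$. Summing rows identifies $G_V$ with $G$. Let $y_j(E)\in\Z_2$ be $1$ exactly when $j\in E$. By \eqref{eq:entry}, the $j$-th coordinate of $E\in G$ is
\begin{equation}\label{eq:coord}
y_j(E)\cdot\s3+a_j(E)\cdot\s1 .
\end{equation}
The quadratic form $\theta_j=a_j(a_j+y_j)$ equals $1$ exactly where this coordinate is $\s1$.

We regard linear forms on $G$ also as classes in $H^1(X,\Z_2)$, and we write $L_x$ for the real line bundle with $w_1=x$. Since the holonomy is diagonal,
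\begin{equation}\label{eq:tangent}
TX=L_{y_1}\oplus\dots\oplus L_{y_n}.
\end{equation}
We shall use the following alternating forms on $G$, with values in $\Z_2$:
\[
\omega(E,F)=|E\cap F|,\qquad
\vartheta_j(E,F)=a_j(E)y_j(F)+y_j(E)a_j(F).
\]
Note that $\omega=\sum_{i<j}y_i\wedge y_j$, because the right-hand side takes the value $|E||F|-|E\cap F|$ at $(E,F)$. If $T$ is odd, then $\omega$ is non-degenerate on $G_T$.

Finally, put $b(i,i)=0$ and $b(i,j)=1+a_i(j)+a_j(i)$ for $i\ne j$. For all $E,F\in G$ we have
\begin{equation}\label{eq:b}
\sum_{i\in E,\ j\in F}b(i,j)=\omega(E,F)+\sum_{j\in V}\vartheta_j(E,F).
\end{equation}

\section{Products of surfaces and spin$^r$ structures}

In this section we give a condition on $A$ which obstructs spin$^{2k}$ structures.

\begin{df}
A \emph{$k$-system} consists of pairwise disjoint sets $T_1,\ldots,T_k\subset V$ and subspaces $H_s\subset G_{T_s}$ such that, for every $s$:
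\begin{enumerate}
\item[(S1)] $a_j$ vanishes on $H_s$ whenever $j\in T_t$ and $t\ne s$;
\item[(S2)] $\omega|_{H_s}$ is not a linear combination of the forms $\vartheta_j|_{H_s}$, $j\in V$.
\end{enumerate}
\end{df}

For a product $M=\Sigma_1\times\dots\times\Sigma_k$ of closed connected oriented surfaces, let $u_s\in H^2(M,\Z)$ be the pull-back of the orientation class of $\Sigma_s$, and let $u=u_1+\dots+u_k$. Then
\begin{equation}\label{eq:exp}
\int_M e^{u/2}=2^{-k}.
\end{equation}

\begin{lm}\label{lm:surfaces}
If $A$ has a $k$-system, then there are such a product $M$ and a map $f\colon M\to X$ with $f^*w(X)=\prod_s(1+u_s)\bmod2$.
\end{lm}

\begin{proof}
Fix $s$. By (S2) there is $z=\sum_{i=1}^gE_i\wedge F_i\in\Lambda^2H_s$ with $\omega(z)=1$ and $\vartheta_j(z)=0$ for all $j$. Let $\Sigma_s$ have genus $g$, and let $\varphi\colon\pi_1(\Sigma_s)\to H_s$ send the standard pairs of generators to the pairs $E_i,F_i$. For linear forms $x,x'$ on $G$, the class $\varphi^*(xx')$ evaluates on $\Sigma_s$ to $(x\wedge x')(z)$. Hence
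\begin{equation}\label{eq:surface}
\varphi^*\theta_j=0\ \text{ for all }j,\qquad \varphi^*\sum_{i<j}y_iy_j\ne0 .
\end{equation}

We lift each coordinate $\varphi_j\colon\pi_1(\Sigma_s)\to\D$ to $\widetilde\D$. If $\varphi^*y_j=0$, then $\varphi_j$ takes values in $\frac12\Z/\Z$, and it lifts to $\frac12\Z$ because $H_1(\Sigma_s,\Z)$ is free. We choose the trivial lift when $\varphi_j$ is trivial.

If $\varphi^*y_j\ne0$, the obstruction to lifting lies in the second cohomology of $\Sigma_s$ with integer coefficients twisted by $\varphi^*y_j$. By Poincar\'e duality this group is $\Z_2$, and reduction modulo $2$ is injective on it. The reduced obstruction is the pull-back of the class of the extension
\[
0\to\Z/2\Z\to\widetilde\D/2\Z\to\D\to0 .
\]
In this extension $\s1$ is the only element whose lifts have order $4$, so the pull-back is $\varphi^*\theta_j=0$. Thus a lift exists in this case too.

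We obtain homomorphisms $\pi_1(\Sigma_s)\to\Gamma$ for $s=1,\ldots,k$, and their images commute. Indeed, in a coordinate $j\in T_t$ all of them except the $t$-th are trivial, by (S1) and \eqref{eq:coord}, and in the remaining coordinates all of them act by translations. Since $X$ is aspherical, their product is induced by a map $f\colon M\to X$.

By \eqref{eq:tangent}, $f^*TX$ is the sum of a trivial bundle and the bundles $\bigoplus_{j\in T_s}f^*L_{y_j}$. The $s$-th of these is pulled back from $\Sigma_s$. It is orientable because $H_s\subset G_{T_s}$, and its class $w_2$ is $u_s\bmod 2$ by \eqref{eq:surface}.
\end{proof}

We use the following consequence of the index theorem \cite[Appendix D]{LM89}. If $P$ is a closed oriented manifold of even dimension, $c\in H^2(P,\Z)$ reduces to $w_2(P)$, and $\eta$ is a complex vector bundle over $P$, then
\begin{equation}\label{eq:index}
\int_P\ch(\eta)\,e^{c/2}\hat A(P)\in\Z .
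\end{equation}

\begin{prop}\label{prop:obstruction}
Let $k\ge1$ and let $f\colon M=\Sigma_1\times\dots\times\Sigma_k\to X$ satisfy $f^*w_2(X)=u\bmod2$. Then:
\begin{enumerate}
\item $X$ has no spin$^r$ structure with $r\le2k$.
\item Every map $g\colon Y\to X$ from a closed spin$^c$ manifold of dimension $n$ has degree divisible by $2^k$.
\item If moreover $f^*w(X)=\prod_s(1+u_s)\bmod 2$, then $W_{2j+1}(X)\ne0$ for $1\le j\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
Each part uses the fact that $H^{2i}(X,\Q)=0$ for $i>0$.

1. We may assume that $r=2k$. Suppose that $\xi$ is an oriented bundle of rank $2k$ with $w_2(\xi)=w_2(X)$. Then $f^*\xi$ has a spin$^c$ structure with determinant class $u$. Let $\eta$ be one of its half-spinor bundles. The class $\ch(\eta)$ is $e^{u/2}$ times a power series in the Pontryagin and Euler classes of $f^*\xi$, with constant term $2^{k-1}$. These classes come from $X$, so they vanish rationally, and $\ch(\eta)=2^{k-1}e^{u/2}$. As $M$ is stably parallelizable, \eqref{eq:exp} and \eqref{eq:index} with $c=0$ give $\frac12\in\Z$, a contradiction.

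2. Let $c$ be an integral lift of $w_2(Y)$. Make $f$ and $g$ smooth and transverse, and let $P\subset M\times Y$ be their fibre product, which has dimension $2k$. Omitting pull-backs to $P$, we have $TP\oplus f^*TX\cong TM\oplus TY$. Hence $P$ is oriented, $c-u$ reduces to $w_2(P)$, and $\hat A(P)=\hat A(Y)$. Therefore the number
\[
\int_Pe^{(c-u)/2}\hat A(Y)=\pm\int_Me^{-u/2}\,f^*g_!\bigl(e^{c/2}\hat A(Y)\bigr)
\]
is an integer, where $g_!$ is the Gysin map. This map preserves degrees, so $g_!(e^{c/2}\hat A(Y))=\deg g$. By \eqref{eq:exp}, the integer equals $\pm2^{-k}\deg g$.

3. If $W_{2j+1}(X)=0$, then $w_{2j}(X)$ has an integral lift. The lift is a torsion class, so it vanishes on every integral cycle. But $w_{2j}(X)$ takes the value $1$ on $f_*[\Sigma_1\times\dots\times\Sigma_j]$.
\end{proof}

\section{Flags, chains and rectangles}

We now describe HW-matrices which have no $k$-system.

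\begin{df}
A \emph{flag} is a pair $x=(j,\varepsilon)\in V\times\Z_2$. Its \emph{index} is $j$ and its \emph{opposite} is $\bar x=(j,\varepsilon+1)$. Let $x'$ be a flag with index $i\ne j$. We say that $x$ \emph{sees} $x'$ if $a_j(i)=\varepsilon$. We write $x\to x'$ if $x$ sees $x'$ and $x'$ does not see $x$. The two flags are \emph{comparable} if $x\to x'$ or $x'\to x$. A \emph{chain} is a set of pairwise comparable flags.
\end{df}

Thus the flags of a chain have distinct indices. The following facts are immediate, for $i\ne j$:
\begin{itemize}
\item $x\to x'$ if and only if $\bar x'\to\bar x$, so the opposite $\bar K$ of a chain $K$ is a chain;
\item $(j,\varepsilon)$ and $(i,\varepsilon')$ are comparable if and only if $\varepsilon+\varepsilon'=b(i,j)$;
\item exactly one arrow goes from a flag with index $j$ to a flag with index $i$.
\end{itemize}

\begin{lm}\label{lm:flags}
Among an odd number, less than $n$, of flags with distinct indices, some flag sees an even number of the others. In particular, every chain is linearly ordered by $\to$.
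\end{lm}

\begin{proof}
Let $U$ be the set of indices. Since $U\setminus\{j\}$ is even, the flag with index $j$ sees $a_j(U)$ of the others, modulo $2$. Now apply (H2). In a directed cycle of length $3$ every flag would see exactly one other. Hence there is no such cycle, and $\to$ is transitive on chains.
\end{proof}

Chains correspond to the self-conjugate matrices of \cite{LPS22}, where the exclusion of $3$-cycles is also used. A flag of a chain sees exactly the later ones, which gives the next statement.

\begin{cor}\label{cor:interval}
Let $I$ be an interval of a chain $K$, and let $j$ be the index of a flag in $K\setminus I$. Then $a_j$ is constant on the indices of $I$.
\end{cor}

A \emph{rectangle} is a non-empty set $R\times C\subset V\times V$. As in communication complexity, we partition the matrix $b$ into rectangles on which it is constant.

\begin{lm}\label{lm:rectangles}
Let $R,C\subset V$ be non-empty and either equal or disjoint. Suppose that there is no $k$-system with all $T_s\subset R\cup C$ and all $H_s\subset G_R+G_C$. Then $R\times C$ has a partition into at most $2^{162k}$ rectangles, each with equal or disjoint sides, on which $b$ is constant.
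\end{lm}

\begin{proof}
We use induction on $k$. For $k=0$ the hypothesis never holds, because of the empty system. Let $k\ge1$.

If the matrix $b|_{R\times C}$ has rank less than $20$, group together its equal rows and its equal columns. This gives at most $2^{38}$ rectangles. When $R=C$ the two groupings agree, since $b$ is symmetric.

Otherwise choose $20$-element sets $R_0\subset R$ and $C_0\subset C$ with $b|_{R_0\times C_0}$ invertible. Put $T=R_0\cup C_0$ and $H=G_{R_0}+G_{C_0}$. We claim that for every $S\subset V$ the form
\[
\omega_S=\omega+\sum_{j\in S}\vartheta_j
\]
has rank at least $6$ on $H$. If $R_0\setminus S$ or $C_0\setminus S$ contains a $7$-element set $Z$, then $\omega_S=\omega$ on $G_Z\subset H$, and the claim follows. Assume that both have at most $6$ elements. The pairing \eqref{eq:b} has rank at least $18$ on $G_{R_0}\times G_{C_0}$. It differs there from $\omega_S$ by
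\[
\sum_{j\in C_0\setminus S}a_j(E)y_j(F)+\sum_{j\in R_0\setminus S}y_j(E)a_j(F),
\]
which has rank at most $12$. This proves the claim. Passing to a subspace of codimension at most $2$ lowers the rank by at most $4$, so every such subspace of $H$ satisfies (S2).

Divide $R$ and $C$ into parts as follows. Each element of $T$ forms a part by itself. The other elements $i$ are grouped according to the vector $(a_i(t),a_t(i))_{t\in T}$. Each of $R,C$ has at most $2^{80}+40$ parts, so there are at most $2^{161}$ products $R'\times C'$ of parts, and their sides are equal or disjoint. If $R'$ or $C'$ lies in $T$, then the product splits into at most two rectangles on which $b$ is constant.

Suppose that $R'$ and $C'$ are disjoint from $T$. The forms $a_t$ with $t\in T$ vanish on $G_{R'}+G_{C'}$. The forms $a_i$ with $i\in R'\cup C'$ have at most two different restrictions to $H$, and their common kernel $H'\subset H$ satisfies (S2). Adding $(T,H')$ to a $(k-1)$-system for $R',C'$ would therefore give a $k$-system for $R,C$. So the inductive hypothesis applies to $R'\times C'$.

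Altogether we get at most $2^{161}\cdot2\cdot2^{162(k-1)}=2^{162k}$ rectangles.
\end{proof}

\begin{df}
A rectangle $R\times C$ is \emph{ordered} if $R\cup C$ is the set of indices of a chain.
\end{df}

\begin{cor}\label{cor:ordered}
If $A$ has no $k$-system, then $V\times V$ has a partition into at most $2^{486k}$ ordered rectangles.
\end{cor}

\begin{proof}
Apply Lemma \ref{lm:rectangles} with $R=C=V$. The rectangles which meet the diagonal are squares $P\times P$. The sets $P$ partition $V$, and $b=0$ on each of these squares. Intersect all the rectangles with all products $P\times P'$. We get at most $(2^{162k})^3$ rectangles $R\times C$, with equal or disjoint sides, such that $b$ vanishes on $R\times R$ and $C\times C$ and has a constant value $\varepsilon$ on $R\times C$. Then $(R\times\{0\})\cup(C\times\{\varepsilon\})$ is a chain.
\end{proof}

\section{Arrays of flags}

This section contains the main technical lemma. It says that a directed cycle cannot be repeated many times along interlaced chains. The statement was suggested by reachability in the lit-only $\sigma^+$-game \cite{GWW09}, but the proof is independent of that paper.

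\begin{df}
Let $x_{c,t}$ be flags, arranged in columns $c=1,\ldots,\ell$ and rows $t=1,\ldots,L$. Two different columns $c,c'$ are \emph{aligned} if $x_{c,t}\to x_{c',t'}$ and $x_{c',t}\to x_{c,t'}$ for all $t<t'$. The flags form an \emph{array} if:
\begin{enumerate}
\item[(A1)] the flags in each row are distinct, and $x_{c,t}\to x_{c,t'}$ for all $t<t'$;
\item[(A2)] for any two columns, some chain contains the first one together with either the second one or its opposite;
\item[(A3)] the graph of aligned pairs of columns is connected.
\end{enumerate}
\end{df}

\begin{lm}\label{lm:array}
An array with $\ell$ columns and at least $\ell^{2\ell^2}$ rows has a row which contains no directed cycle.
\end{lm}

\begin{proof}
Suppose that every row contains a directed cycle. Then $\ell\ge3$. Deleting rows preserves (A1)--(A3) and keeps aligned columns aligned. We shall find a set of flags which contradicts Lemma \ref{lm:flags}.

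\medskip\noindent\emph{Step 1: making the indices distinct.}
For fixed $c,c'$, the equality $x_{c,t}=\bar x_{c',t}$ holds in at most one row, by (A1) and because taking opposites reverses arrows. Delete all these rows, of which there are at most $\binom\ell2$. An index occurs at most once in each column, so a row shares indices with at most $\ell(\ell-1)$ other rows. Choosing rows greedily, we keep at least $\ell^{2\ell^2-3}$ rows in which all indices are distinct.

Call a pair of columns \emph{direct} if the first alternative of (A2) holds. Then every flag of one column is comparable with every flag of the other. For the remaining pairs no two such flags are comparable. In particular, aligned pairs are direct.

\medskip\noindent\emph{Step 2: making the array homogeneous.}
Call a pair $c,c'$ \emph{uniform} on a set of rows if, for $t,t'$ in this set, the truth of each of the statements ``$x_{c,t}$ sees $x_{c',t'}$'' and ``$x_{c',t'}$ sees $x_{c,t}$'' does not depend on $t,t'$. We claim that there are $\ell+1$ rows on which every pair of columns is aligned or uniform.

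Suppose that $L'\ge\ell^4$ rows remain. Form at least $L'/\ell^2$ disjoint groups of $\ell+1$ consecutive rows. If no group is as claimed, then some non-aligned pair $c,c'$ is non-uniform on more than $2L'/\ell^4\ge2$ groups.

This pair is direct. Otherwise column $c$ and the opposite of column $c'$ lie in a chain, and a group on which the pair is non-uniform contains rows $s,s'$ with $x_{c,s}\to\bar x_{c',s'}$. For all $t,t'$ in earlier groups we then have
\[
x_{c,t}\to x_{c,s}\to\bar x_{c',s'}\to\bar x_{c',t'} .
\]
So the pair is uniform on all earlier groups, and hence non-uniform on at most one group.

Since the pair is direct, a group on which it is non-uniform contains arrows between the two columns in both directions. If a row $t$ precedes this group and a row $t'$ follows it, transitivity gives $x_{c,t}\to x_{c',t'}$ and $x_{c',t}\to x_{c,t'}$. Keep one row from every second such group. At least $L'/\ell^4$ rows remain, and now $c,c'$ are aligned.

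By (A3) this can happen at most $\binom{\ell-1}2$ times. Since $4\binom{\ell-1}2+4\le2\ell^2-3$, the claim follows. From now on we keep only the $\ell+1$ rows which it provides.

\medskip\noindent\emph{Step 3: choosing columns.}
For a non-aligned pair, let $\gamma(c,c')\in\Z_2$ be $1$ exactly when the flags of column $c$ see those of column $c'$. Call the pair \emph{skew} if $\gamma(c,c')\ne\gamma(c',c)$.

If there are skew pairs, take one at the least distance in the graph of aligned pairs, and join its members by a shortest path. If there are none, then two flags in a row are comparable exactly when their columns are aligned. In this case take a shortest directed cycle in the second row. It has no chords, as a chord would give a shorter directed cycle. After renumbering we get columns $1,\ldots,p$, with $p\ge3$, in one of two situations:
\begin{enumerate}
\item[(P)] the aligned pairs among them are exactly the pairs $\{c,c+1\}$, and the only skew pair among them is $\{1,p\}$;
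\item[(C)] the aligned pairs among them are exactly the pairs $\{c,c+1\}$ and $\{p,1\}$, no pair is skew, and $x_{1,2}\to x_{2,2}\to\dots\to x_{p,2}\to x_{1,2}$.
\end{enumerate}

\medskip\noindent\emph{Step 4: choosing flags.}
Let $S=\{1,\ldots,p\}$ if $p$ is odd and $S=\{1,3,4,\ldots,p\}$ if $p$ is even. Thus $S$ is odd. Let $\Lambda$ be the path, in case (P), or the cycle, in case (C), through the elements of $S$ in increasing order. For $1\le c\le p$ let $\kappa_c$ be the sum of $\gamma(c,c')$ over those $c'\in S\setminus\{c\}$ which are not aligned with $c$.

The sum $\sum_{c\in S}\kappa_c$ counts the skew pairs in $S$ modulo $2$, so it is $1$ in case (P) and $0$ in case (C). In both cases $\sum_{c\in S}(1+\kappa_c)$ has the parity of the number of edges of $\Lambda$. Hence $\Lambda$ has an orientation in which
\begin{equation}\label{eq:outdeg}
\operatorname{outdeg}(c)\equiv1+\kappa_c\pmod2\qquad\text{for all }c\in S.
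\end{equation}
Indeed, an arbitrary orientation has an even number of vertices with the wrong parity, and reversing the edges of a path between two of them corrects both.

We shall pick one flag from each column in $S$, denoted by the number of its column. If $p$ is even, we shall also pick two flags $2',2''$ from column $2$. For each edge of $\Lambda$ directed from $c$ to $c'$ we prescribe the order $c<c'$, with one exception. If $p$ is even and $\{c,c'\}=\{1,3\}$, we prescribe instead
\begin{equation}\label{eq:double}
2'<c<2''<c'\quad\text{if }\kappa_2=0,\qquad\qquad
c'<2'<c<2''\quad\text{if }\kappa_2=1 .
\end{equation}
We claim that the flags can be picked so that every arrow between two of them in the same column, or in aligned columns, goes from the smaller to the larger.

If the prescriptions extend to a linear order, take the flags from different rows in this order. There are enough rows, as $p+1\le\ell+1$. If they do not extend, then we are in case (C), and the inequalities between the ends of the edges run cyclically round $\Lambda$. Reversing all edges preserves \eqref{eq:outdeg} and reverses these inequalities. So we may assume that they run in the direction of the cycle in (C). Take the flags in the columns of $S$ from the second row. If $p$ is even, exactly one of $2',2''$ is prescribed to lie between $1$ and $3$. Take it from the second row as well. Take the other from the first row if it is $2'$, and from the third row if it is $2''$. This proves the claim.

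Now we count. Among the chosen flags in columns aligned with its own, a flag $c\in S$ sees $\operatorname{outdeg}(c)$ modulo $2$. This includes the exceptional edge, whose tail sees one of $2',2''$ and whose head sees none or both. In the other columns $c$ sees $\kappa_c$ chosen flags modulo $2$, because a doubled column contributes $0$ or $2$. By \eqref{eq:outdeg} the total is odd. Each of $2',2''$ sees $1+\kappa_2$ of the flags in \eqref{eq:double} and $\kappa_2$ of the rest, modulo $2$, so its total is odd too.

We have chosen an odd number of flags with distinct indices. There are fewer than $n$ of them, since the array has $\ell(\ell+1)$ distinct indices. This contradicts Lemma \ref{lm:flags}.
\end{proof}

\section{Partitions into ordered rectangles}

So far only (H2) has been used. We now combine Lemma \ref{lm:array} with (H1).

\begin{prop}\label{prop:bound}
Let $m\ge2^{11}$. If $V\times V$ has a partition into at most $m$ ordered rectangles, then $n<2^{m^4}$.
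\end{prop}

\begin{proof}
For each rectangle $R\times C$ fix two opposite chains with index set $R\cup C$. Let $\K$ be the family of all these chains. It has at most $\mu=2m$ members. For any flags $x,x'$, some member of $\K$ contains $x$ and one of $x',\bar x'$. Consequently every arrow lies in a member of $\K$. Put
\[
s=2^\mu,\qquad h=2\mu+2s,\qquad L=2^{4\mu^2}(2\mu)^{8\mu^2},\qquad q=2\mu^2hL .
\]
Then $\log_2q\le16\mu^2\log_2(2\mu)$, and so
\[
\log_2(mq^\mu)\le\log_2m+128m^3\log_2(4m)\le m^4 .
\]
We assume that $n\ge mq^\mu$ and derive a contradiction.

\medskip\noindent\emph{Step 1: levels.}
A \emph{layering} with $N$ levels consists of a tree with vertex set $\T\subset\K$ and, for each $K\in\T$, a partition of $K$ into successive non-empty intervals $K_1,\ldots,K_N$. We require that $K_t\cap K'_t\ne\emptyset$ for every edge $KK'$ and every level $t$. Call a level $t$ \emph{closed} if no $K_t$ with $K\in\T$ meets a member of $\K\setminus\T$. We claim that some layering has $hL$ consecutive closed levels.

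Some member of $\K$ has at least $n/m\ge q^\mu$ flags. By itself it forms a layering with that many levels. Suppose that a layering has $N\ge q$ levels and is not as claimed. There are at least $N/(2hL)$ disjoint runs of $hL$ consecutive levels, and each contains a level which is not closed. Hence there are $K\in\T$ and $K'\notin\T$ such that $K'$ meets $K_t$ for $N'\ge N/q$ values of $t$. Choose common flags $v_1\to\dots\to v_{N'}$ of $K$ and $K'$ in these levels. Merge consecutive levels, in the same way for all members of $\T$, so that $N'$ levels remain and $v_t\in K_t$. Cut $K'$ into $N'$ intervals with $v_t\in K'_t$, and attach it to the tree by the edge $KK'$. This is again a layering. The step can be made at most $\mu-1$ times, and at least $q$ levels always remain. The claim follows.

\medskip\noindent\emph{Step 2: levels without directed cycles.}
Divide the $hL$ closed levels into successive runs $\rho=1,\ldots,L$ of $h$ levels each. Let $K^{(\rho)}$ be the union of the intervals $K_t$ in run $\rho$, and put $Y_\rho=\bigcup_{K\in\T}K^{(\rho)}$. We claim that some $Y_\rho$ contains no directed cycle.

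Suppose not, and take a shortest directed cycle in each $Y_\rho$. No two of its arrows $x\to x'$ and $v\to v'$ lie in a common chain: if, say, $x\to v$, then $x\to v'$ would shorten the cycle. So the cycle has at most $\mu$ flags. Add to them a flag of $K^{(\rho)}\cap K'^{(\rho)}$ for each edge $KK'$ of the tree. List the resulting set without repetitions, as a row of length at most $2\mu$.

The \emph{pattern} of this row records its length and, for each entry and each $K\in\K$, which of three cases holds: the entry is not in $K$; it is in $K^{(\rho)}$, with $K\in\T$; or neither of these. There are at most $2\mu\cdot3^{2\mu^2}\le2^{4\mu^2}$ patterns. Hence at least $(2\mu)^{8\mu^2}\ge\ell^{2\ell^2}$ rows share a pattern, where $\ell\le2\mu$ is their length.

Ordered by $\rho$, these rows form an array. Each column runs through the intervals $K^{(\rho)}$ of a fixed $K\in\T$, which gives (A1). Given two columns, choose a member of $\K$ as required in (A2) for their entries in one row. It works in all rows, because $\bar x\in K$ means $x\in\bar K$ and the patterns agree. Finally, two columns which run through the intervals $K^{(\rho)}$ of the same $K$ are aligned, and for every edge of the tree some column does so for both its ends. This gives (A3). Every row contains a directed cycle, contrary to Lemma \ref{lm:array}.

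\medskip\noindent\emph{Step 3: a large convex set.}
Fix $Y=Y_\rho$ with no directed cycle, and renumber its levels $1,\ldots,h$. Directed paths inside $Y$ define a partial order $\preceq$ on $Y$. For $K,K'\in\T$ and levels $t,t'$ of $Y$,
\begin{equation}\label{eq:levels}
x\in K_t,\quad x'\in K'_{t'},\quad t+\mu\le t'\qquad\Longrightarrow\qquad x\prec x' .
\end{equation}
To see this, follow the path from $K$ to $K'$ in the tree, which has at most $\mu-1$ edges. For its $i$-th edge take a flag common to the two ends at level $t+i$. These flags form a directed path from $x$ to $x'$.

In one member of $\T$ choose flags $z_1,\ldots,z_{2s}$, with $z_i$ at level $\mu+i$. Put
\[
Z'=\{x\in Y:z_1\preceq x\preceq z_s\},\qquad
Z''=\{x\in Y:z_{s+1}\preceq x\preceq z_{2s}\}.
\]
Each set has at least $s$ elements, and every element of $Z'$ strictly precedes every element of $Z''$. In one of the two sets the indices are distinct. Otherwise $Z'$ would contain both flags with some index $i$, and $Z''$ both flags with some index $j\ne i$. The arrow from a flag with index $j$ to a flag with index $i$ would then close a directed cycle in $Y$. Let $Z$ be one of $Z',Z''$ with distinct indices.

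We claim that $Z\cap K$ is an interval of $K$, possibly empty, for every $K\in\K$. Let $x\in Z\cap K$. The levels of $Y$ are closed, so $K\in\T$. If $x$ came before $K_1$ in $K$, then for $v\in K_1$ we would have $x\to v\prec z_1\preceq x$ by \eqref{eq:levels}, which is a directed cycle in $Y$. In the same way, $x$ does not come after $K_h$. Thus $Z\cap K\subset K_1\cup\dots\cup K_h$. A flag of $K$ between two flags of $Z\cap K$ therefore lies in $Y$, and hence in $Z$.

\medskip\noindent\emph{Step 4: the contradiction.}
List $Z$ in a linear order which extends $\preceq$. Consider the pairs $(R\times C,K)$ formed by a rectangle of the partition and one of its two chains. There are at most $\mu$ of them. To a flag $x\in Z$ assign the vector over $\Z_2$ whose coordinate at $(R\times C,K)$ is $1$ exactly when $x\in K$ and the index of $x$ lies in $C$.

Since $|Z|\ge2^\mu$, two of the partial sums of these vectors, counting the empty sum, are equal. So some non-empty segment $F$ of the list has sum zero. By Step 3, $F\cap K$ is an interval of $K$ for every $K\in\K$. Let $E$ be the set of indices of $F$.

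Fix $j\in V$. The sides $C$ of the rectangles $R\times C$ with $j\in R$ partition $V$. For such a rectangle, with chains $K$ and $\bar K$, the set $E\cap C$ is the disjoint union of two parts, which come from $F\cap K$ and $F\cap\bar K$. Both parts are even, by the choice of $F$. In particular $E$ is even. Each of $K,\bar K$ contains a flag with index $j$. If $j\notin E$, then $a_j$ is constant on each of the two parts, by Corollary \ref{cor:interval}. Hence $a_j(E)=0$ for every $j\notin E$, which contradicts (H1).
\end{proof}

\section{Cyclic HW-manifolds}

Before drawing the general conclusion, we treat one family for which the bounds are nearly exact. The \emph{cyclic} HW-manifold $X_n$ of \cite{GS13} has the entry $\s3$ exactly in the positions $(j-1,j)$, with indices taken modulo $n$. In other words, $a_j=y_{j-1}$.

\begin{lm}\label{lm:kernel}
For every HW-manifold, the kernel of $H^*(G,\Z_2)\to H^*(X,\Z_2)$ is the ideal $(\theta_1,\ldots,\theta_n)$.
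\end{lm}

\begin{proof}
The spectral sequence of $\Z^n\to\Gamma\to G$ has $E_2=H^*(G,\Z_2)\otimes\Lambda(t_1,\ldots,t_n)$ and $d_2t_j=\theta_j$, by \cite[Proposition 2]{PS16}. So $E_3$ is the Koszul homology of $\theta_1,\ldots,\theta_n$. Over an algebraic closure of $\Z_2$, the common zeros of the $\theta_j$ form a union of linear subspaces defined over $\Z_2$. By (H1) this union is $\{0\}$. The ideal therefore has grade $n-1$, and its Koszul homology vanishes in degrees at least $2$ \cite[Theorem 1.6.17]{BH93}. Hence no later differential reaches the bottom row.
\end{proof}

\begin{lm}\label{lm:nine}
We have $w_5(X_9)\ne0$.
\end{lm}

\begin{proof}
Let $B=\Z_2[y_1,\ldots,y_9]/(y_j^2+y_jy_{j+1})$, and let $\sigma_i$ be the elementary symmetric polynomials. By \eqref{eq:tangent} and Lemma \ref{lm:kernel}, we must show that $\sigma_5\notin\sigma_1B$.

In degrees below $9$, repeated substitution $y_j^2\mapsto y_jy_{j+1}$ in a monomial terminates, since a variable never disappears and so some variable never appears. Two different applicable substitutions commute. Hence the square-free monomials form a basis of $B$ in these degrees.

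The indices missing from such a monomial cut the cycle $\Z/9$ into arcs. The lengths of the arcs, in increasing cyclic order, form a cyclic word, which we call the type of the monomial. Multiplication by $y_j$ inserts the first missing index among $j,j+1,\ldots$. So multiplication by $\sigma_1$ gives the sum of all monomials obtained by merging an arc of odd length with the next arc.

Let $\phi$ be the linear form in degree $5$ which equals $1$ on the monomials of types
\[
6111,\quad5211,\quad5112,\quad4221,\quad3321
\]
and $0$ on the other basis elements. Splitting one letter of these words into two, the first of them odd, we find all the mergers which produce them:
\[
\begin{array}{l|l}
\text{type in degree }4&\text{resulting types with }\phi=1\\\hline
51111&6111,\ 6111,\ 5211,\ 5112\\
33111&6111,\ 3321\\
42111\text{ and }32211&5211,\ 4221\\
41121&5112,\ 4221\\
32112&5112,\ 3321\\
31221&4221,\ 3321
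\end{array}
\]
Each line has an even number of results, so $\phi$ vanishes on the multiples of $\sigma_1$. Each of the five types belongs to $9$ monomials, so $\phi(\sigma_5)=45=1$.
\end{proof}

\begin{thm}\label{thm:cyclic}
Let $n\ge5$ be odd. The least $r$ for which $X_n$ has a spin$^r$ structure satisfies
\[
\frac{n-3}2\le r\le\frac{n+5}2 .
\]
Moreover, $X_n$ has a spin$^h$ structure if and only if $n\le7$.
\end{thm}

\begin{proof}
Let $k=\lfloor(n-3)/4\rfloor$ and $T=\{2,4,\ldots,4k+2\}$. For the lower bound we may assume that $k\ge1$. On $G_T$ we have $a_j=0$ for $j\in T$ and $y_j=0$ for $j\notin T$. So each coordinate of $G_T$ takes values in $\{\s0,\s3\}$ or in $\{\s0,\s1\}$, and every homomorphism $\Z^{2k}\to G_T$ lifts to $\Gamma$. Send the standard basis to a symplectic basis for $\omega$. This gives a map $f$ from a product of $k$ two-dimensional tori to $X_n$ with $f^*w_2=u\bmod2$. By Proposition \ref{prop:obstruction}, $r\ge2k+1\ge(n-3)/2$.

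The relation $y_j(y_j+y_{j+1})=0$ in $H^*(X_n,\Z_2)$ gives
\[
(1+y_j)(1+y_{j+1})=(1+y_j^2)(1+y_j+y_{j+1}).
\]
Apply this for $j=1,3,\ldots,n-2$ and put $x=y_1+y_3+\dots+y_{n-2}$. The bundle
\[
L_x\oplus L_x\oplus L_{y_1+y_2}\oplus\dots\oplus L_{y_{n-2}+y_{n-1}}\oplus L_{y_n}
\]
is then orientable, has rank $(n+5)/2$ and has the same class $w_2$ as $X_n$.

For $n\ge11$ the lower bound excludes spin$^h$ structures. For $n=9$, the class $W_5$ reduces to $w_5\ne0$, so they are excluded by \cite[Corollary 2.4]{AM21}. For $n\le7$ they exist by \cite[Theorem 1.4]{AM21}.
\end{proof}

\section{Spin$^r$ structures on HW-manifolds}

We first note that the rank of the holonomy group cannot be lowered in the main theorem.

\begin{rem}
In every dimension $n\ge3$ there is a flat spin$^c$ manifold with holonomy $\Z_2^{n-2}$. Take the group of all $y\in\Z_2^n$ with $y_1=0$ and $\sum_jy_j=0$. Embed it in $\D^n$ by \eqref{eq:coord}, with $a_j=y_{j+1}+\sum_{i\le j-2}y_i$ and $y_{n+1}=0$. If $y_{j+1}$ is the first non-zero entry of $y$, then the $j$-th coordinate is $\s1$, so the action on the torus is free. The quotient is orientable, and the classes $\theta_j$ vanish on it. Hence
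\[
w_2=\sum_{i<j}y_iy_j=\sum_ja_jy_j=\Bigl(\sum_ja_j\Bigr)^2 ,
\]
which is the reduction of an integral class.
\end{rem}

\begin{thm}\label{thm:main}
Let $k\ge1$ and let $X$ be a Hantzsche-Wendt manifold of dimension $n\ge2^{2^{2000k}}$. Then:
\begin{enumerate}
\item $X$ has no spin$^r$ structure with $r\le2k$. Equivalently, $X$ does not immerse in any spin manifold with codimension at most $2k$.
\item Every map from a closed spin$^c$ manifold of dimension $n$ to $X$ has degree divisible by $2^k$.
\item $W_{2j+1}(X)\ne0$ for $1\le j\le k$.
\end{enumerate}
In particular, for every $r$ only finitely many Hantzsche-Wendt manifolds, up to affine equivalence, admit a spin$^r$ structure.
\end{thm}

\begin{proof}
Suppose that a HW-matrix of $X$ has no $k$-system. Corollary \ref{cor:ordered} and Proposition \ref{prop:bound}, with $m=2^{486k}$, give $n<2^{2^{1944k}}$, contrary to the hypothesis. So a $k$-system exists, and the three assertions follow from Lemma \ref{lm:surfaces} and Proposition \ref{prop:obstruction}. The last statement follows because, by Bieberbach's theorem, each dimension contains only finitely many closed flat manifolds up to affine equivalence.
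\end{proof}

\end{document}
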